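# Non-local symmetries of the Hirota–Satsuma coupled KdV system: complete classification and a criterion for localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symmetries of the Hirota–Satsuma coupled KdV (HS-cKdV) system that depend on finitely many Lax eigenfunctions and their derivatives in the spectral parameter. No ansatz and no bound on the differential order are imposed. Modulo local symmetries, each one is labelled by a rational $\mathfrak{sp}_4$-valued function $X$ and a rational scalar function $f$. It can be localized by finitely many pseudopotentials without first integrals exactly when $f=0$ and $X$ is the principal part of a matrix whose characteristic polynomial has no poles. Every such localizable symmetry is then integrated by one determinant formula.

## 1. Introduction

Non-local symmetries [1,2] of integrable equations have been obtained from pseudopotentials [3], Darboux transformations [4] and Bäcklund transformations [5]. For the KdV equation they include a loop algebra [6] and Virasoro-type flows [7,8], and Rasin and Schiff [9] organized them into four generating families. Algebras of non-local symmetries have also been described for several multidimensional equations [10].

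To integrate a non-local symmetry, one usually *localizes* it: finitely many variables are added so that it becomes a point symmetry. Lou [11] did this for sums of $n$ residual symmetries of KdV. Hao and Ji [12] recently treated $N$-fold sums for the Sawada–Kotera equation. These works handle particular families. The question of which non-local symmetries can be localized was left open in [13,14].

The HS-cKdV system [15] is
$$u_t=\tfrac12u_{xxx}+3uu_x-6vv_x,\qquad v_t=-v_{xxx}-3uv_x. \tag{1.1}$$
It has a Lax pair [16], is associated with the affine algebra $C_2^{(1)}$ [17], and admits a Darboux transformation [18]. The work closest to ours is that of Chen, Xin and Chen [13]. They studied the symmetry
$$\sigma=\big(-2(\psi_1\psi_2)_x,\ \psi_1\psi_{2x}-\psi_2\psi_{1x}\big) \tag{1.2}$$
and its parameter derivatives. For one eigenfunction at $\lambda=0$, they localized (1.2) with five variables and integrated it.

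In this paper we treat all eigenfunctions, at arbitrary spectral values and with arbitrary multiplicities. Theorem 1 lists every symmetry that depends on them, Theorem 2 decides which ones can be localized, and Theorem 3 integrates those that can. To our knowledge, neither the completeness statement nor the criterion was previously available.

Several of our tools are classical. These are the leading-coefficient argument for higher symmetries [1], the prolongation method [19], dressing [7,8,20] and determinant tau functions [21]. The link between invariant lattices and characteristic polynomials is familiar from [22].

Section 2 contains the classification. Section 3 gives the criterion, the finite transformations and examples. Section 4 discusses the scope of the results.

## 2. Non-local symmetries via the Lax pair

### 2.1 The non-local variables

The Lax pair of (1.1) is [13,16]
$$\begin{aligned}
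\psi_{1xx}&=-(u+v)\psi_1-\lambda\psi_2, & \psi_{1t}&=-\tfrac12(u-2v)_x\psi_1+(u-2v)\psi_{1x}-2\lambda\psi_{2x},\\
\psi_{2xx}&=-(u-v)\psi_2+\lambda\psi_1, & \psi_{2t}&=-\tfrac12(u+2v)_x\psi_2+(u+2v)\psi_{2x}+2\lambda\psi_{1x}.
\end{aligned}\tag{2.1}$$
Let $e_{ij}$ be the $4\times4$ matrix units and $J=e_{21}-e_{12}+e_{34}-e_{43}$. Put $\mathfrak g=\{Y:YJ+JY^T=0\}\cong\mathfrak{sp}_4$ and $\langle Y,Y'\rangle=\frac12\operatorname{tr}YY'$.

We have $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$. The subalgebra $\mathfrak g_0\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is spanned by
$$E_1=e_{12},\quad F_1=e_{21},\quad E_2=e_{34},\quad F_2=e_{43},\quad H_i=[E_i,F_i].$$
The irreducible $\mathfrak g_0$-module $\mathfrak g_1$ is spanned by
$$z=e_{23}-e_{41},\qquad z_1=[E_1,z],\qquad z_2=[E_2,z],\qquad z_{12}=[E_1,z_2].$$
*Weights* are pairs of eigenvalues of $(H_1,H_2)$. The element $z$ has weight $(-1,-1)$, and
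$$[F_i,z]=0,\qquad [z,z_1]=-2F_2,\qquad [z,z_2]=-2F_1. \tag{2.2}$$
Moreover $[\mathfrak g_0,\mathfrak g_1]=\mathfrak g_1$, and the bracket $\Lambda^2\mathfrak g_1\to\mathfrak g_0$ is bijective.

Write $E=E_1+E_2$ and $\bar E=E_1-E_2$, and define $F,\bar F,H,\bar H$ in the same way. Put $Y^{(k)}=\lambda^kY$, $Z=\lambda z$, $Z_i=\lambda z_i$ and $Z_{12}=\lambda z_{12}$. For the row $\Psi=(\psi_{1x},\psi_1,\psi_{2x},\psi_2)$, system (2.1) reads $\Psi_x=\Psi U$, $\Psi_t=\Psi V$, where
$$\begin{aligned}
U&=E+Z-uF-v\bar F,\qquad T=-2Z_{12}-2F^{(2)},\\
V&=T+u(E-Z)-2v\bar E+\tfrac12u_xH-v_x\bar H-(\tfrac12u_{xx}+u^2-2v^2)F+(v_{xx}+uv)\bar F.
\end{aligned}\tag{2.3}$$

Call a matrix function *twisted* if $Y(-\lambda)=\Gamma Y(\lambda)\Gamma$, where $\Gamma=\operatorname{diag}(1,1,-1,-1)$. Let $\mathfrak g_k=\mathfrak g_{k\bmod2}$. The twisted $\mathfrak g$-valued polynomials form the algebra $\mathfrak L=\bigoplus_{k\ge0}\lambda^k\mathfrak g_k$. It is generated by $\mathfrak g_0$ and $Z$, and $[\mathfrak L,\mathfrak L]=\mathfrak L$. Its part of positive degree is denoted by $\mathfrak L_+$.

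Fix a polynomial
$$\chi=\lambda^{m_0}\prod_j(\lambda^2-\lambda_j^2)^{m_j},\qquad m_0\ge0,\quad m_j\ge1,$$
with distinct nonzero $\lambda_j^2$, and let $S$ be its zero set. Let $\Phi$ be a twisted fundamental matrix:
$$\Phi_x=\Phi U,\qquad \Phi_t=\Phi V,\qquad \Phi J\Phi^T=J. \tag{2.4}$$
The *non-local variables* are the Taylor coefficients of $\Phi$ at $S$, taken modulo $\chi$. They range over a Lie group with Lie algebra $\mathfrak L/I$, where $I=\mathfrak L\cap\chi\mathfrak g[\lambda]$. For suitable $\chi$, any finite set of eigenfunctions and their $\lambda$-derivatives consists of constant linear combinations of these variables.

The *local variables* are $x,t$ and $u_k=\partial_x^ku$, $v_k=\partial_x^kv$. All functions depend holomorphically on finitely many variables, in a coordinate polydisc. Each $Y\in\mathfrak L$ defines two vector fields,
$$(Yh)(\Phi)=\partial_\epsilon h(\Phi e^{\epsilon Y})|_{\epsilon=0},\qquad(\check Yh)(\Phi)=\partial_\epsilon h(e^{\epsilon Y}\Phi)|_{\epsilon=0}.$$
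The first is a representation of $\mathfrak L$. In an expression such as $ZEh$, the product means composition of vector fields.

The total derivatives $D=D_x$ and $D_t$ act on $\Phi$ through $U$ and $V$, and they commute with every $\check Y$. A *symmetry* (a shadow, in the language of [2]) is a pair $\sigma=(r,s)$ satisfying
$$\begin{aligned}
\ell_1&:=D_tr-\tfrac12D^3r-3D(ur)+6D(vs)=0,\\
\ell_2&:=D_ts+D^3s+3uDs+3v_xr=0.
\end{aligned}\tag{2.5}$$
It is *local* if it does not depend on $\Phi$. We put $\mathcal D=\partial_x+E+Z$, where $\partial_x$ acts on explicit $x$ only.

*Proposition 1.* If $Dh=0$, then $h$ depends on $t$ only.

*Proof.* The coefficient of the highest derivative in $Dh$ shows that $h$ contains no $u_k,v_k$. Hence $F_ih=\mathcal Dh=0$. The fields annihilating $h$ form a Lie algebra, which therefore contains $H_i=[\mathcal D,F_i]$. It then contains the weight components $\partial_x,E_1,E_2,Z$ of $\mathcal D$, and so all of $\mathfrak L$. ∎

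### 2.2 The determining equations

*Proposition 2.* Every symmetry is the sum of a pair of local functions and a pair of functions of $(x,t,\Phi)$.

*Proof.* Suppose $\sigma$ involves $u_k,v_k$ only for $k\le n$, where $n\ge0$. Let $\Sigma_k=\partial\sigma/\partial(u_k,v_k)$, let $\Sigma_{-1}$ have columns $-F\sigma$ and $-\bar F\sigma$, and let $K=\operatorname{diag}(\frac12,-1)$. Differentiating (2.5) with respect to the variables of orders $n+3$ and $n+2$ gives
$$[\Sigma_n,K]=0,\qquad 3K\,D\Sigma_n=[\Sigma_{n-1},K].$$
So $\Sigma_n$ is diagonal, and the diagonal part of the second equation gives $D\Sigma_n=0$. By Proposition 1, $\Sigma_n$ is independent of $\Phi$. Thus $\check Y\sigma$ is a symmetry of order at most $n-1$.

Any product of $n+1$ fields $\check Y$ therefore removes all $u_k,v_k$ from $\sigma$. Since $\mathfrak L=[\mathfrak L,\mathfrak L]$, each $\check Y$ is a sum of such products. Hence all first $\Phi$-derivatives of $\sigma$ are free of $u_k,v_k$. ∎

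*Proposition 3.* The symmetries are exactly the sums of a local symmetry and a pair $(-2Ew,-\bar Ew)$, where $w=w(\Phi)$ satisfies, for $i=1,2$,
$$F_iw=0,\qquad H_iw=-w,\qquad E_i^2w=0, \tag{2.6}$$
$$Zw=0,\qquad (Z_{12}+ZE_1E_2)w=\text{const}, \tag{2.7}$$
$$F_i^{(2)}w=0,\qquad ZEZ\bar Ew=0,\qquad Z^3\bar Ew=0. \tag{2.8}$$

*Proof.* Let $(r,s)$ be the second summand in Proposition 2. Then $\ell_1(r,s)$ and $\ell_2(r,s)$ are polynomials in $u_k,v_k$ whose coefficients do not depend on $\Phi$. Write $\equiv$ for equality modulo functions of $(x,t)$. Such functions have weight zero, so the components of nonzero weight in a congruence give exact equations.

Put $A=\mathcal D-uF-v\bar F$. On functions of $(x,t,\Phi)$,
$$D^3=A^3-3A(u_xF+v_x\bar F)+u_xH+v_x\bar H-u_{xx}F-v_{xx}\bar F.$$
The coefficients of $v_{xx}$, $u_x$ and $v_x$ in $\ell_1$ give
$$\bar Fr\equiv0,\qquad AFr\equiv2r,\qquad \bar Hr\equiv4s.$$
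For $w_0=-\frac14Fr$, the middle relation says that $F_iw_0\equiv0$ and $r\equiv-2\mathcal Dw_0$. Applying $F$ and $\bar F$ to the latter gives $H_iw_0\equiv-w_0$.

Hence $w=-H_1w_0\equiv w_0$ satisfies $H_iw=-w$ and $F_iw=0$ exactly. After moving functions of $(x,t)$ into the local summand, we have
$$r=-2\mathcal Dw=-2Dw,\qquad s=-\bar Ew.$$

For any such $w$, put $\rho=(\partial_x+Z)w$. We have $Fs=Hs=0$, $\bar Fs=-2w$ and $\bar Hs=-2Ew$. Commuting the $F_i$ to the right, we obtain
$$\begin{aligned}
D_tw&=(\partial_t+T)w+u(E-Z)w+2vs-u_xw,\\
D^3w&=\mathcal D^3w-6u\mathcal Dw+2u(E-Z)w-2vs-2u_xw,\\
D_ts&=(\partial_t+T)s+u(E-Z)s-2v\bar Es+2v_xEw-2(v_{xx}+uv)w,\\
D^3s&=\mathcal D^3s+2u(E-Z)s+v(6\mathcal D\rho+2\bar Es)+v_x(2\rho+4\mathcal Dw)+(2v_{xx}-4uv)w.
\end{aligned}$$
Consequently
$$\begin{aligned}
\ell_1&=-2D\kappa,\qquad \kappa:=(\partial_t+T-\tfrac12\mathcal D^3)w,\\
\ell_2&=(\partial_t+T+\mathcal D^3)s+3u(\partial_x+2E)s+6v\mathcal D\rho.
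\end{aligned}\tag{2.9}$$

The coefficient of $u$ in $\ell_2$ splits by weight into $E_i\partial_xw=0$ and $E_i^2w=0$. Applying $F_i$ to the first equation gives $\partial_xw=0$. The coefficient of $v$ then gives $E_1Zw=0$, and applying $F_1$ gives $Zw=0$.

Now use $Es=0$, $E_i^2Zw=E_1E_2Zw=0$ and $[Z,[Z,E]]=2F^{(2)}$. Equations (2.9) reduce to
$$\kappa=\partial_tw-3F^{(2)}w-\tfrac32(Z_{12}+ZE_1E_2)w,\qquad \ell_2=(\partial_t+3ZEZ+Z^3)s. \tag{2.10}$$

Since $D\check Y\kappa=0$, Proposition 1 gives $\check Y'\check Y\kappa=0$ for all $Y,Y'$. As $\mathfrak L=[\mathfrak L,\mathfrak L]$, we get $\kappa\equiv0$. Splitting (2.10) by weight yields $\partial_tw=0$ and the rest of (2.7)–(2.8).

Conversely, (2.6)–(2.8) give $\ell_1=\ell_2=0$ by (2.9)–(2.10). In particular, the local summand is itself a symmetry. ∎

### 2.3 Solution of the determining equations

The key step is that these finitely many equations force an infinite chain of relations.

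*Proposition 4.* A function $w$ satisfies (2.6)–(2.8) if and only if $w=q(Z)$, where $q$ is a linear map from $\mathfrak L_+$ to functions of $\Phi$ such that
$$Yq(Y')=q([Y,Y'])+c\big(\langle\lambda Y_\lambda,Y'\rangle\big),\qquad Y\in\mathfrak L,\ Y'\in\mathfrak L_+, \tag{2.11}$$
for some linear functional $c:\lambda^2\mathbb C[\lambda^2]\to\mathbb C$. Both $q$ and $c$ are determined by $w$.

*Proof.* Put $q_k(Y)=q(Y^{(k)})$ and $c_k=c(\lambda^k)$, with $c_k=0$ for odd $k$. Then (2.11) reads
$$Y^{(j)}q_k(Y')=q_{j+k}([Y,Y'])+jc_{j+k}\langle Y,Y'\rangle. \tag{2.12}$$
For $j=0$ this says that $q_k$ is $\mathfrak g_0$-equivariant.

We construct $q_N$ and $c_N$ by induction on $N=j+k$. For $N\ge2$ they are read off, uniquely, from the equivariant bilinear map
$$\beta(P,Y)=P^{(1)}q_{N-1}(Y),\qquad P\in\mathfrak g_1.$$
It suffices to establish (2.12) for $j=1$ and to show that $c_N$ is constant. Indeed, $Y^{(j)}$ is a sum of commutators $[P^{(1)},Q^{(j-1)}]$. The case $j$ follows from the cases $1$ and $j-1$ by the Jacobi identity, the invariance of the form, and the constancy of the lower $c_k$.

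*Case $N=1$.* By (2.6), $w$ is zero or the lowest weight vector of a copy of $\mathfrak g_1$. This defines $q_1$ with $q_1(z)=w$.

*Case $N=2$.* The vector $z\otimes z$ generates the traceless part of $S^2\mathfrak g_1$. So $Zw=0$ means that the symmetric part of $\beta$ is $c_2\langle\,,\rangle$ for some function $c_2$. Since $\langle z,z_{12}\rangle=1$, the second equation of (2.7) means that $c_2$ is constant. The skew part of $\beta$ defines $q_2$.

*Case $N=3$.* By (2.2), $F_i^{(2)}w=-Zq_2(F_i)$ and $Z\bar Ew=2q_2(\bar F)$. So (2.8) means that $\beta$ vanishes on $z\otimes F_1$, $z\otimes F_2$ and $z\otimes\bar H$.

These vectors lie in the 20-dimensional kernel of the bracket $\mathfrak g_1\otimes\mathfrak g_0\to\mathfrak g_1$. Its irreducible summands have dimensions $8$, $8$ and $4$. The first two vectors generate the two large summands. Their weight $(-1,-1)$ space is spanned by the $z_i\otimes F_i+z\otimes H_i$, so it does not contain the third vector. Hence the three vectors generate the kernel. Thus $\beta$ factors through the bracket and defines $q_3$.

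These three steps are reversible, which proves the "if" part.

For the remaining cases, note that $PQ+QP=\langle P,Q\rangle1$ for matrices $P,Q\in\mathfrak g_1$. Call $P_1,\dots,P_4$ a *frame* if $\langle P_a,P_b\rangle=-\frac12\delta_{ab}$. With $L_{ab}=[P_a,P_b]$, every frame satisfies
$$[L_{ab},P_d]=\delta_{ad}P_b-\delta_{bd}P_a.$$

*Case $N\ge4$ even.* Put $\beta_a=\beta(P_a,P_a)$. For $a\ne b$, the induction hypothesis gives
$$\begin{aligned}
L_{ab}^{(2)}q_{N-2}(L_{ab})&=[P_a^{(1)},P_b^{(1)}]\,q_{N-2}(L_{ab})=\beta_a+\beta_b,\\
P_b^{(3)}q_{N-3}(P_b)&=[L_{ab}^{(2)},P_a^{(1)}]\,q_{N-3}(P_b)=2\beta_a+\beta_b.
\end{aligned}$$
The left side of the second line does not involve $a$. Hence all $\beta_a$ coincide, in every frame. So the symmetric part of $\beta$ is $c_N\langle\,,\rangle$, and the skew part defines $q_N$.

The first line gives $c_N=-L_{23}^{(2)}q_{N-2}(L_{23})$. The field $P_1^{(1)}$ commutes with $L_{23}^{(2)}$ and annihilates $q_{N-2}(L_{23})$, so it annihilates $c_N$. The same holds for every $P_a^{(1)}$. Since $c_N$ is also $\mathfrak g_0$-invariant, it is constant.

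*Case $N\ge5$ odd.* We have $q_{N-1}(L_{23})=L_{24}^{(2)}q_{N-3}(L_{34})$. The field $P_1^{(1)}$ commutes with $L_{24}^{(2)}$ and annihilates $q_{N-3}(L_{34})$. So $\beta(P_1,L_{23})=0$ in every frame.

Rotating the pair $P_a,P_d$ through $\pi/4$ gives $\beta(P_a,L_{ab})=\beta(P_d,L_{db})$ for distinct $a,b,d$. Thus $\beta$ factors through the bracket and defines $q_N$. ∎

For a collection $h$ of Laurent series at the points of $S$, let $h_-$ be the sum of its principal parts and $\operatorname{Res}h$ the sum of its residues. Let $X$ be a twisted $\mathfrak g$-valued rational function and $f$ an odd rational function. Assume that both vanish at infinity and have poles only in $S$. Define
$$M=\Phi^{-1}X\Phi+f\Phi^{-1}\Phi_\lambda,\qquad w=\operatorname{Res}\langle M,z\rangle,\qquad \sigma_{X,f}=(-2Ew,-\bar Ew). \tag{2.13}$$
Explicitly, write $X=JC$ with $C$ symmetric, and let $\boldsymbol\psi_1,\boldsymbol\psi_2$ be the second and fourth columns of $\Phi$. Then
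$$w=\operatorname{Res}\big(\boldsymbol\psi_1^TC\boldsymbol\psi_2+f\,\boldsymbol\psi_{1\lambda}^TJ\boldsymbol\psi_2\big),$$
and $E_i$ replaces $\boldsymbol\psi_i$ by $\boldsymbol\psi_{ix}$.

**Theorem 1.** Let $\chi_1=\gcd(\chi,\chi')$. The symmetries of (1.1) that depend on the local variables and on $\Phi\bmod\chi$ are exactly
$$\sigma=\sigma_{\rm loc}+\sigma_{X,f},$$
where $\sigma_{\rm loc}$ is a local symmetry and $\chi X$, $\chi_1f$ are polynomials. This representation is unique. Modulo local symmetries, the space of symmetries has dimension
$$\sum_j(11m_j-1)+4\lceil m_0/2\rceil+7\lfloor m_0/2\rfloor.$$

*Proof.* The derivative $\Phi_\lambda$ is defined modulo $\chi_1$, so (2.13) makes sense. The field $Y$ sends $M$ to $[M,Y]+fY_\lambda$. Hence
$$q_{X,f}(Y)=\operatorname{Res}\lambda^{-1}\langle M,Y\rangle,\qquad c_f(h)=\operatorname{Res}\lambda^{-2}fh$$
satisfy (2.11), and $\sigma_{X,f}$ is a symmetry.

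Conversely, let $(q,c)$ satisfy (2.11). The ideal $I$ acts as zero, so $q$ takes constant values on $[I,\mathfrak L_+]=\mathfrak L\cap\lambda\chi\mathfrak g[\lambda]$. This $\mathfrak g_0$-module has no trivial summand, so $q$ vanishes on it.

It follows that $c(\langle\lambda Y_\lambda,Y'\rangle)=0$ for $Y\in I$, $Y'\in\mathfrak L_+$. Taking $Y$ proportional to $\lambda^k\chi$ and $Y'$ proportional to $\lambda^{n-k}$ gives
$$c(\lambda^{n+1}\chi'+k\lambda^n\chi)=0,\qquad 0\le k<n,\quad n\equiv\deg\chi\pmod2.$$
So $c$ vanishes on the even multiples of $\lambda^2\chi_1$. By residue duality, $c=c_f$ for a unique $f$ of the stated form.

Again by duality, there is a unique $X$ of the stated form with $q=q_{X,f}$ at one chosen point $\Phi_0$. The difference $q-q_{X,f}$ obeys a finite homogeneous linear first-order system, along fields that span the tangent space. It therefore vanishes identically.

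If $\sigma_{X,f}$ is local, then $w=\frac12FEw=0$. Hence $q=0$ and $c=0$, so $X=0$ and $f=0$.

Finally, each pair $\pm\lambda_j$ contributes $10m_j$ parameters to $X$ and $m_j-1$ to $f$. The origin contributes $4\lceil m_0/2\rceil+6\lfloor m_0/2\rfloor$ to $X$ and $\lfloor m_0/2\rfloor$ to $f$. ∎

*Remark 1.* Symmetry (1.2) and all its parameter derivatives have $f=0$. The symmetries with $f\ne0$ are the analogues of the Virasoro-type symmetries of KdV [7–9]. Theorem 1 shows that no third kind occurs.

## 3. Localization and finite transformations

### 3.1 Action on the eigenfunctions

We now retain the full Taylor series of $\Phi$ at $S$. Let $\mathfrak K$ be the algebra of twisted collections of $\mathfrak g$-valued Laurent series at $S$. Let $\mathfrak O$ be the subalgebra of *regular* collections, those without poles. We allow $X\in\mathfrak K$ in (2.13). Then $\sigma_{X,f}$ depends only on $X_-$ and $f$.

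*Proposition 5.* The derivation $\delta=\delta_{X,f}$ given by
$$\delta(u,v)=\sigma_{X,f},\qquad \delta\Phi=\Phi B,\qquad B=M_--M+wF$$
commutes with $D$ and $D_t$. For $Y\in\mathfrak O$,
$$\delta_{Y,0}=-\check Y,\qquad [\check Y,\delta_{X,f}]=\delta_{\mathcal AY,0},\qquad \mathcal AY:=fY_\lambda+[X,Y]. \tag{3.1}$$

*Proof.* Put $\nabla=D+\operatorname{ad}U$, so that $\nabla M=fz$. The regular expression $\nabla(M_--M)=\nabla M_--fz$ is rational and bounded at infinity. It therefore equals its limit $[z,\operatorname{Res}M]$. Pairing this limit with $Y\in\mathfrak g_0$ gives $Yw$, so
$$\nabla(M_--M)=(Ew)F+(\bar Ew)\bar F-wH.$$
Adding $\nabla(wF)=(Ew)F+wH$ gives $\nabla B=\delta U$.

Similarly, $\Delta=D_tB+[V,B]-\delta V$ is rational without finite poles, hence polynomial in $\lambda$. The linearized zero-curvature equation gives $\nabla\Delta=0$.

Adjoin a new pair $\pm\mu$ to $S$. By Proposition 1, $\Phi(\mu)\Delta(\mu)\Phi(\mu)^{-1}$ is independent of $\Phi(\mu)$, and so is $\Delta(\mu)$. Thus $\Delta(\mu)$ is central in $\mathfrak g$, hence zero. Since $\mu$ is arbitrary, $\Delta=0$.

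Finally, (3.1) follows from the definitions and from $\check YM=\Phi^{-1}(\mathcal AY)\Phi$. ∎

### 3.2 The localization criterion

A *prolongation* is a finite set of pseudopotentials $y=(y_1,\dots,y_m)$, independent over the local variables, such that $Dy$ and $D_ty$ are functions of $y$ and the local variables. The $y_i$ may depend on $\Phi$ and on further pseudopotentials of any kind. We assume that the values of all first integrals have been fixed. This means that, locally, a function of all these variables annihilated by $D$ and $D_t$ is constant.

A symmetry is *localizable* if, for some prolongation, it extends to a symmetry of the system for $(u,v,y)$ whose components depend only on $y$ and the local variables.

**Theorem 2.** The symmetry $\sigma_{X,f}$ is localizable if and only if both of the following hold:

1. $f=0$;
2. there is $\tilde X\in\mathfrak K$ with $\tilde X_-=X_-$ whose characteristic polynomial has regular coefficients.

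In that case it extends to a Lie point symmetry of a prolongation built from $\Phi$ alone.

*Proof. Sufficiency.* By the Cayley–Hamilton theorem, the powers of $\tilde X$ have poles of bounded order. So do the powers of $\operatorname{ad}\tilde X$. Hence
$$\mathfrak h=\{Y\in\mathfrak O:(\operatorname{ad}\tilde X)^kY\in\mathfrak O\ \text{for all }k\} \tag{3.2}$$
is an $\operatorname{ad}\tilde X$-invariant subalgebra containing all elements that vanish to sufficiently high order.

Let $y$ be a complete set of local invariants of the fields $\check Y$, $Y\in\mathfrak h$. There are $\operatorname{codim}\mathfrak h<\infty$ of them. These fields annihilate $Dy$ and $D_ty$. By (3.1) they also annihilate $\sigma_{X,0}$, $w$ and $\delta_{\tilde X,0}y$. So $y$ is a prolongation, and $\delta_{\tilde X,0}$ is a vector field on $(u,v,y)$-space.

*Necessity.* Let $\delta'$ be the extended symmetry. Call a function *common* if, together with the local variables, it can be expressed both through $y$ and through $\Phi$.

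After shrinking the domain, choose common functions $y'=(y'_1,\dots,y'_l)$ with independent $\Phi$-differentials and with $l\le m$ maximal. Every common function then depends only on $y'$ and the local variables. This applies to $\sigma_{X,f}$, $Dy'$ and $D_ty'$.

So $y'$ obeys a closed first-order system. Its homogeneous linearization is solved by $\delta'y'-\delta_{X,f}y'$ and by every $\check Yy'$. The latter span $\mathbb C^l$ at each point, and there are no first integrals. Hence $\delta'y'-\delta_{X,f}y'=\check Y_0y'$ for a constant $Y_0\in\mathfrak O$. With $\tilde X=X-Y_0$, the function $\delta_{\tilde X,f}y'=\delta'y'$ is common.

Put $\mathfrak h=\{Y\in\mathfrak O:\check Yy'=0\}$ and $\mathcal A=f\partial_\lambda+\operatorname{ad}\tilde X$. The space $\mathfrak h$ contains all elements that vanish to sufficiently high order. For $Y\in\mathfrak h$ we have $\sigma_{\mathcal AY,0}=\check Y\sigma_{X,f}=0$, so $\mathcal AY\in\mathfrak O$ by Theorem 1. Applying (3.1) to $y'$ now gives
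$$\mathcal A\mathfrak h\subset\mathfrak h. \tag{3.3}$$

Suppose that $f$ has a pole of order $\nu\ge1$ at $\lambda_0$. Let $\mathcal V\ne0$ be the span of the Taylor series at $\lambda_0$ of the determinants
$$\det\big(\langle Y_i,Y_k'\rangle\big)_{i,k=1}^{10},\qquad Y_i,Y_k'\in\mathfrak h.$$
By (3.3) and the invariance of the form, $f\partial_\lambda$ preserves $\mathcal V$. This operator lowers every positive order of vanishing by exactly $\nu+1$. Hence all orders occurring in $\mathcal V$ are multiples of $\nu+1$, and the order $0$ occurs.

If $\lambda_0\ne0$, then every sufficiently large order occurs, which is a contradiction. If $\lambda_0=0$, then every $Y_i(0)$ lies in the six-dimensional space $\mathfrak g_0$. All the determinants then vanish at $0$, again a contradiction. So $f$ has no poles, and $f=0$.

Now (3.3) shows that the powers of $\operatorname{ad}\tilde X$ have poles of bounded order. Its eigenvalues, as Puiseux series, therefore have no poles. Since $\mathfrak g\cong S^2\mathbb C^4$, they include twice each eigenvalue of $\tilde X$. This proves condition 2. ∎

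### 3.3 The finite transformations

Let $\tilde X$ be as in Theorem 2 and put $g=e^{-\epsilon\tilde X}$. By Cayley–Hamilton, $g$ is a polynomial of degree at most three in $\tilde X$. Its coefficients are regular in $\lambda$ and entire in $\epsilon$.

Let $\mathcal H$ be the space of regular four-component columns at $S$, and put
$$\mathcal N=\sum_{k=0}^3\tilde X^k\mathcal H,\qquad \mathcal P=\{h_-:h\in\mathcal N\}.$$
Then $g\mathcal N\subset\mathcal N$, and $\mathcal P$ is finite-dimensional. For $p\in\mathcal P$ we have $\Phi(\Phi^{-1}p)_-\in p+\mathcal H$. We may therefore define a linear operator on $\mathcal P$ and its determinant by
$$\Theta p=\big(g\Phi(\Phi^{-1}p)_-\big)_-,\qquad \tau=\det\Theta.$$
At $\epsilon=0$ we have $\Theta=1$. Where $\tau\ne0$, apply $\Theta^{-1}$ column by column and put
$$R=1-\big(\Phi^{-1}\Theta^{-1}(g\Phi)_-\big)_-=1+R_1\lambda^{-1}+O(\lambda^{-2}),\qquad \theta=\langle R_1,z\rangle.$$

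**Theorem 3.** The flow of $\delta_{\tilde X,0}$ is
$$\hat u=u+(\ln\tau)_{xx},\qquad \hat v=v+\tfrac12(Z_1-Z_2)\ln\tau,\qquad \hat\Phi=g\Phi R\,e^{\theta F}. \tag{3.4}$$
For every solution of (1.1) and (2.4) and every $\epsilon$, the pair $(\hat u,\hat v)$ solves (1.1) wherever $\tau\ne0$.

*Proof.* By construction $(g\Phi R)_-=0$. The rational matrix $R^TJR=(g\Phi R)^TJ(g\Phi R)$ has no poles, so it equals $J$. By Liouville's theorem, $R$ is the only rational matrix with poles in $S$ such that $R(\infty)=1$ and $g\Phi R$ is regular. Hence $R$ is twisted. So $\hat\Phi$ is regular, symplectic and twisted, and it equals $\Phi$ at $\epsilon=0$.

With $\hat M=\hat\Phi^{-1}\tilde X\hat\Phi$, we have
$$\hat\Phi^{-1}\hat\Phi_\epsilon=-\hat M+e^{-\theta F}R^{-1}R_\epsilon e^{\theta F}+\theta_\epsilon F.$$
The left side is regular. The middle term on the right is rational and vanishes at infinity, so it equals $\hat M_-$. Pair its residue with $z$ and with $z_2-z_1$, both of which commute with $F$. This gives
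$$w(\hat\Phi)=\theta_\epsilon,\qquad -(\bar Ew)(\hat\Phi)=\partial_\epsilon\langle R_1,z_2-z_1\rangle.$$

Thus $\hat\Phi$ is the integral curve of $\delta_{\tilde X,0}$. For small $\epsilon$, this point symmetry maps solutions of the prolonged system to solutions, and on solutions $Ew=w_x$. Integrating in $\epsilon$ gives
$$\hat u=u-2\theta_x,\qquad \hat v=v+\langle R_1,z_2-z_1\rangle. \tag{3.5}$$

For $Y=Y_0+\lambda Y_1\in\mathfrak L$ we have the matrix identity $Yh_--(Yh)_-=Y_1\operatorname{Res}h$. So the derivative of $\Theta$ along $Y$ is the operator $p\mapsto(g\Phi)_-Y_1\operatorname{Res}(\Phi^{-1}p)$. Multiplying by $\Theta^{-1}$ and taking the trace gives
$$Y\ln\tau=-2\langle Y_1,R_1\rangle.$$
The choices $Y=U$ and $Y=Z_1-Z_2$ turn (3.5) into (3.4). The result extends to all $\epsilon$ by analyticity. ∎

### 3.4 Examples

Suppose that $X$ has only simple poles. Then $\sigma_{X,0}$ is localizable **exactly when every residue of $X$ is nilpotent**. Necessity follows from the most singular terms of the characteristic polynomial. For sufficiency, take $\tilde X$ at each point to be the principal part there.

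Below, superscripts number the rows of $\Phi$.

*Case 1: a simple pole at $\lambda=0$.* Here $w=\sum a_{ik}\psi_1^i\psi_2^{k+2}$ for a constant $2\times2$ matrix $a$. The square of the residue is $(\det a)\cdot1$. So, in this four-dimensional space, the localizable symmetries are precisely the single products (1.2).

For $\tilde X=z/\lambda$, put $p=\langle z,\Phi_\lambda\Phi^{-1}\rangle|_{\lambda=0}$. Then $p_x=\psi_1\psi_2$, $Z_ip=E_i(\psi_1\psi_2)$ and $\tau=(1-\epsilon p)^2$. Theorem 3 gives
$$\hat u=u+2\big(\ln(1-\epsilon p)\big)_{xx},\qquad \hat v=v+\frac{\epsilon(\psi_1\psi_{2x}-\psi_2\psi_{1x})}{1-\epsilon p}.$$
This recovers Theorem 1 of [13]. It also corrects the $\hat v$ printed in that preprint, whose derivative at $\epsilon=0$ does not agree with (1.2).

*Case 2: simple poles at $\pm\lambda_0\ne0$.* Here $w=\boldsymbol\psi_1^TC\boldsymbol\psi_2$ at $\lambda_0$, with $C$ constant and symmetric. The algebra (3.2) has codimension $\sum_{k\ge1}\operatorname{rank}(\operatorname{ad}JC)^k$. The three nonzero nilpotent types give the following prolongations.

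| Jordan type of $JC$ | Representative $w$ | Added variables |
|---|---|---|
| $(2,1,1)$ | $\psi_1^1\psi_2^1$ | 5 |
| $(2,2)$ | $\psi_1^1\psi_2^3+\psi_1^3\psi_2^1$ | 9 |
| $(4)$ | $\psi_1^1\psi_2^3+\psi_1^3\psi_2^1-\psi_1^2\psi_2^2$ | 24 |

Sums of the first two types over distinct pairs of spectral values give matrices $\Theta$ that are linear in $\epsilon$, like those of [11,12]. The third type has $\tilde X^3\ne0$ and gives a $12\times12$ matrix that is cubic in $\epsilon$.

On the other hand, $w=\psi_1^1\psi_2^1+\psi_1^2\psi_2^2$ has $JC=F_1-E_1$, which is not nilpotent. So a sum of two localizable symmetries need not be localizable.

*Case 3: $X=0$ and $f=1/\lambda$.* Here $w=(\psi^3_{1\lambda}\psi_2^4-\psi^4_{1\lambda}\psi_2^3)|_{\lambda=0}$. By Theorem 1, this symmetry is not a combination of local symmetries, symmetries (1.2) and their parameter derivatives. By Theorem 2, it is not localizable.

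## 4. Conclusions and discussions

We have classified the eigenfunction-dependent symmetries of the HS-cKdV system modulo local ones. Localizability of $\sigma_{X,f}$ reduces to an algebraic condition, and every symmetry satisfying it is integrated by (3.4). For these symmetries, this answers the localization question raised in [13,14].

The results have two limits. Theorem 1 does not cover dependence on other non-local variables, such as potentials of local conservation laws. Theorem 2 allows arbitrary additional pseudopotentials, but only with their first integrals fixed. It does not treat flows that move those integrals, such as flows in which the spectral values become variables.

The parts of the argument most specific to (1.1) are Propositions 3 and 4. It is natural to ask whether they have analogues for all Drinfeld–Sokolov systems.
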